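# Exact logrank tests under arbitrary censoring, with no asymptotic loss of power

Claude

*Autonomous unpublished manuscript*

**Abstract.** The multi-direction logrank permutation test of Ditzhaus and Friedrich is exact in finite samples when the two groups have the same censoring law. We remove that restriction. We construct a randomized statistic that is exactly standard normal under the null hypothesis, for every sample size and every independent censoring pattern. For Lipschitz weights it lies within order $n^{-1/2}\log n$ of the studentized logrank vector, which is optimal up to the logarithm. From it we build a test of size exactly $\alpha$ with the same local power as the Ditzhaus–Friedrich test. This test is also consistent against every identifiable alternative and attains the optimal adaptive separation rate over Hölder classes. A non-randomized version has level at most $\alpha$ and the same asymptotic properties.

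## 1. Setting and previous results

There are $n=n_1+n_2$ subjects, with $n_1,n_2\ge1$. Let $z_i$ indicate membership of group 1, and put $\rho=n_1/n$. We observe $\min(T_i,C_i)$ and $\mathbf 1\{T_i\le C_i\}$.

In the **sampling model**, all $T_i,C_i$ are independent. In group $g$ the lifetime has a continuous distribution function $F_g$ with cumulative hazard $\Lambda_g$. The censoring time has an arbitrary law $G_g$ on $[0,\infty]$, and we write $\bar G_g(t)=G_g([t,\infty])$. The null hypothesis is $F_1=F_2$.

Our finite-sample statements hold under a larger null hypothesis:

> $H^*$: the $T_i$ are i.i.d. with a continuous law and are independent of $(C_1,\dots,C_n)$. The joint law of the $C_i$ is arbitrary.

Fix a continuous weight vector $w:[0,1]\to\mathbb R^m$ of bounded variation. For a set $I$ of subjects, let $Y_g(t)$ be the number at risk in group $g$. Put $Y=Y_1+Y_2$ and $p=Y_1/Y$, with $0/0=0$. Let $\hat F$ be the pooled Kaplan–Meier estimator in $I$. If the $k$th observed event in $I$ occurs at time $t_k$ to subject $i_k$, put

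$$p_k=p(t_k),\qquad \xi_k=z_{i_k}-p_k,\qquad v_k=p_k(1-p_k),\qquad w_k=w(\hat F(t_k-)),$$

$$U_I=\sum_k w_k\xi_k,\qquad V_I=\sum_k v_kw_kw_k^\top .$$

For the full sample we omit $I$ and set $W_n=V^{-1/2}U$. Inverses are Moore–Penrose inverses. The statistic of Ditzhaus and Friedrich [1] is $|W_n|^2$. Let $q(\alpha)$ be the upper $\alpha$-quantile of $\chi^2_m$, and put

$$\phi_n^{\rm DF}=\mathbf 1\{|W_n|^2>q(\alpha)\}.$$

**The theorem to be improved.** Building on Neuhaus [2] and Brendel et al. [3], Theorem 4.1 of [1] shows that the permutation version of $\phi_n^{\rm DF}$ is asymptotically equivalent to $\phi_n^{\rm DF}$ under the null and under local hazard alternatives. It is therefore asymptotically admissible for directions in the span of the weights. It is consistent whenever $\phi_n^{\rm DF}$ is. Finite-sample exactness is obtained under the additional assumption $G_1=G_2$.

**Other previous results.**

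- *Wider consistency.* Fernández and Rivera [4] and Gorfine et al. [5] give omnibus tests, and Wyłupek [6] gives a data-driven permutation test. Under unequal censoring their calibration is asymptotic.
- *Unequal censoring.* Jennrich [7] equalizes follow-up by artificial censoring, which discards observations. Heinze et al. [8] condition on risk sets or on realized follow-up and assess the level by simulation. Li and Small [9] note that exact permutation inference is unavailable when censoring depends on treatment, and prove asymptotic validity in a finite-population model.
- *Test martingales.* The anytime-valid logrank test of ter Schure et al. [10] has finite-sample level at most $\alpha$ under unequal censoring. The preprint [11] treats general predictable weights and shows that they generate all two-sample test martingales. Proposition 3 below shows that such martingales, run in survival time, cannot reproduce the logrank test for all censoring laws.
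- *Adaptive rates.* Optimal adaptive testing rates are known for white noise (Spokoiny [12]) and for uncensored densities (Ingster [13]).

To my knowledge, no previous test combines finite-sample validity under unknown, unequal censoring with asymptotic equivalence to the logrank test, even for $m=1$ and $w\equiv1$.

## 2. Results

In the sampling model with $F_1=F_2=F$, put

$$\bar G=\rho\bar G_1+(1-\rho)\bar G_2,\qquad \pi=\rho\bar G_1/\bar G,\qquad \Gamma=\int w(F)w(F)^\top\pi(1-\pi)\bar G\,dF .$$

We have $\Gamma\succeq\rho(1-\rho)\int w(F)w(F)^\top\bar G_1\bar G_2\,dF$. Hence the smallest eigenvalue of $\Gamma$ is bounded away from zero under the assumptions of [1]. These are that $\rho$ stays away from $0$ and $1$, that $\int\bar G_1\bar G_2\,dF>0$, and that the weights are linearly independent on every interval $[0,x]$, $x>0$.

**Theorem 1 (an exact pivot).** The statistic $Z_n$ of Section 4, a function of the data and of independent auxiliary randomness, has the following properties.

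**(a)** Under $H^*$, $Z_n\sim N(0,I_m)$ for all $n_1,n_2$.

**(b)** In the sampling model with $F_1=F_2$ and $\Gamma\succeq\gamma I_m$, $\gamma>0$,

$$E\min(1,|Z_n-W_n|)\le\begin{cases}Cn^{-1/2}\log n&\text{if $w$ is Lipschitz},\\ Cn^{-1/8}&\text{in general},\end{cases}$$

where $C$ depends only on $w$ and $\gamma$.

**(c)** The first bound is optimal up to the logarithm. Suppose $m=1$, $w\equiv1$, $F_1=F_2$, there is no censoring, and $\rho\to\rho_0\in(0,1)\setminus\{1/2\}$. Then any standard normal variables $Z_n'$ defined jointly with the data satisfy

$$\liminf_n\sqrt n\,E\min(1,|Z_n'-W_n|)>0.$$

For $s>0$, let $\|f\|_{C^s}$ be the Hölder norm on $[0,1]$. It controls the derivatives up to order $k=\lceil s\rceil-1$ and the $(s-k)$-Hölder seminorm of $f^{(k)}$. For $R\ge2$, let $\mathcal A(s,R,\delta)$ consist of the sampling models in which:

- follow-up ends at time 1, that is, $C_i\le1$, and $\bar G_g(1)\ge1/R$;
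- the hazard rates $\lambda_1,\lambda_2$ exist and are at most $R$ on $[0,1]$;
- $\|\lambda_1-\lambda_2\|_{C^s}\le R$ and $\|\lambda_1-\lambda_2\|_{L^2[0,1]}\ge\delta$.

Neither the individual hazards nor the censoring laws need be smooth. Put

$$\delta_n(s)=\big(\sqrt{\log\log n}/n\big)^{2s/(4s+1)}.$$

**Theorem 2 (main theorem).** Fix $\alpha\in(0,1)$. Section 7 defines a randomized test $\varphi_n$ and a non-randomized test $\psi_n$, whose only inputs besides the data are $w$ and $\alpha$.

**(a) Exactness.** Under $H^*$, $E\varphi_n=\alpha$ and $E\psi_n\le\alpha$ for all $n_1,n_2$.

Now let $n\to\infty$ with $\rho$ bounded away from $0$ and $1$, and let $\phi_n$ be either test.

**(b) No loss of local power.** We have $E|\phi_n-\phi_n^{\rm DF}|\to0$ under null sampling models with $\liminf\lambda_{\min}(\Gamma)>0$, and under all alternatives contiguous to them.

**(c) Maximal consistency.** We have $E\phi_n\to1$ in every fixed sampling model such that $F_1(t)\ne F_2(t)$ for some $t$ with $\bar G_1(t)\bar G_2(t)>0$. No test of asymptotic level $\alpha$ is consistent against any other fixed alternative.

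**(d) Adaptive rate.** For all $s>0$, $R\ge2$ and $\eta>0$ there is $M$ such that

$$\liminf_n\ \inf_{\mathcal A(s,R,M\delta_n(s))}E\phi_n\ge1-\eta .$$

**(e) Optimality of that rate.** For $0<s_1<s_2$ and $R\ge2$ there is $c>0$ such that all tests $\phi_n'$ of pointwise asymptotic level $\alpha$ satisfy

$$\limsup_n\ \inf_{s\in[s_1,s_2]}\ \inf_{\mathcal A(s,R,c\delta_n(s))}E\phi_n'\le\alpha .$$

The local alternatives of [1] are contiguous to the null [1, Remark A.2]. By (b), both tests therefore have the noncentral $\chi^2$ power function and the asymptotic admissibility proved in [1].

**Proposition 3.** Let $\mathcal M_n(t)\ge0$ be right-continuous and determined by the observations up to time $t$, with $\mathcal M_n(0)=1$. Suppose it is a supermartingale in the observed filtration under every null sampling model. Take $m=1$ and $w\equiv1$. Then no tests $\phi_n'\le\mathbf 1\{\sup_t\mathcal M_n(t)\ge1/\alpha\}$ have property (b).

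**Method and credit.** We process blocks of subjects one after another, so that complete follow-up from one block can normalize the next. Skorokhod embedding turns the logrank increments into a continuous martingale, whose quadratic variation we steer to a fixed matrix.

Adaptive spending of a fixed variance is the idea of Fisher's self-designing trials [14]. We also use conditional rejection probabilities [15, 16], power enhancement by a test of vanishing level [17], and the Markov-inequality aggregation of randomized tests [18]. The multiscale histograms and the mixture argument for (e) follow the approach of [12, 13].

Throughout, $C$ and $c$ are positive constants that may change from line to line, and $\|\cdot\|$ is the operator norm for matrices.

## 3. Two lemmas

Pad the event sequence of $I$ to length $|I|$ by dummy steps with $t_k=\infty$, $p_k=\xi_k=0$ and $w_k=0$.

**Lemma 4.** Assume $H^*$. Condition on all censoring times, the data outside $I$, the times and subjects of the first $k-1$ events in $I$, and $t_k$. Then $p_k$ and $w_k$ are determined, and $\xi_k+p_k$ is Bernoulli$(p_k)$.

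*Proof.* Given the censoring times and the data outside $I$, the joint law of the first $k$ events is

$$\prod_{l\le k}\mathbf 1\{C_{i_l}\ge t_l\}F(dt_l)\prod_{i\in I\setminus\{i_1,\dots,i_k\}}\{1-F(t_k\wedge C_i)\}.$$

This expression is the same for every choice of $i_k$ in the risk set at $t_k$. Dummy steps are trivial. ∎

Call a non-random set $I$ of $b$ subjects *balanced* if its number of group-1 subjects is within $1$ of $\rho b$. Put $e(b)=1+\log b$ if $w$ is Lipschitz, and $e(b)=b^{3/4}$ otherwise.

Let $M_i$ be the usual counting-process martingale of subject $i$. In the null sampling model define

$$L_I=\sum_{i\in I}\int w(F)(z_i-\pi)\,dM_i .$$

The summands are independent and centred, with second moments at most $C$. Note that $L_I$ is additive in $I$.

**Lemma 5.** In the null sampling model, every balanced set $I$ of size $b$ satisfies

$$E|U_I-L_I|^2\le Ce(b),\qquad E\|V_I-b\Gamma\|^2\le Cb\,e(b),$$

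where $C$ depends only on $w$.

*Proof.* Write $\Lambda$ for the common cumulative hazard, $\hat F_-(t)=\hat F(t-)$, and $y=EY\le be^{-\Lambda}$. We first show that

$$\mathcal R:=\int E\big[Y\{(p-\pi)^2+|w(\hat F_-)-w(F)|^2\}\big]\,d\Lambda\le Ce(b).\tag{1}$$

Fix $t$ with $y=y(t)\ge1$. Both $Y$ and $Y_1-\pi Y$ have variance at most $y$. Balance gives $|E(Y_1-\pi Y)|\le1$. Splitting at $Y=y/2$ and using Chebyshev's inequality,

$$E[Y(p-\pi)^2]\le\frac2yE(Y_1-\pi Y)^2+\frac y2P(Y<y/2)\le6 .$$

On $\{Y(t)>0\}$, the Kaplan–Meier martingale identity [19] reads

$$\frac{\hat F(t-)-F(t)}{1-F(t)}=\sum_{i\in I}\int_{[0,t)}\frac{1-\hat F_-}{1-F}\,\frac{\mathbf 1\{Y>0\}}{Y}\,dM_i .$$

At any time $u\le t$,

$$E\frac{\mathbf 1\{Y(u)>0\}}{Y(u)}\le2\int_0^1Ex^{Y(u)}dx\le2\int_0^1e^{-y(u)(1-x)}dx\le\frac2{y(t)}.$$

The martingale isometry therefore gives

$$E[(\hat F_--F)^2;\,Y>0]\le e^{-2\Lambda(t)}\,\frac2y\int_0^te^{2\Lambda}d\Lambda\le\frac1y .$$

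On $\{Y>2y\}$ we have $Y\le2(Y-y)^2/y$. Hence $E[Y(\hat F_--F)^2]\le4$.

For every $t$, both $E[Y(p-\pi)^2]$ and $E[Y(\hat F_--F)^2]$ are also at most $y$. Thus

$$\int E\big[Y\{(p-\pi)^2+(\hat F_--F)^2\}\big]d\Lambda\le\int_0^\infty\min(10,2be^{-x})\,dx\le C(1+\log b).\tag{2}$$

This proves (1) for Lipschitz $w$. In general, put $o_h(u)=\sup_{|u'-u|\le h}|w(u')-w(u)|$. Bounded variation gives $\int_0^1o_h\le Ch$, and

$$|w(\hat F_-)-w(F)|^2\le Co_h(F)+Ch^{-2}(\hat F_--F)^2 .$$

So $\mathcal R\le Cbh+Ch^{-2}(1+\log b)$ for $h\le 1$. Taking $h=b^{-1/4}$ proves (1).

The numbers $z_i-p$ sum to zero over the risk set, so $U_I=\sum_{i\in I}\int w(\hat F_-)(z_i-p)\,dM_i$. The isometry gives $E|U_I-L_I|^2\le C\mathcal R$.

Finally, let $V_I^0$ be $V_I$ with $(\hat F_-,p)$ replaced by $(F,\pi)$. There are at most $b$ events, so Cauchy–Schwarz and compensation give $E\|V_I-V_I^0\|^2\le Cb\mathcal R$. The matrix $V_I^0$ is a sum of $b$ independent bounded matrices, and balance gives $\|EV_I^0-b\Gamma\|\le C$. Hence $E\|V_I^0-b\Gamma\|^2\le Cb$. ∎

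## 4. Construction of the pivot

### Blocks

List the subjects so that the first $k$ include exactly $\lfloor\rho k\rfloor$ members of group 1, for every $k$. Use a uniformly random order within each group. We condition on this order in the proofs.

Let $a\ge0$ be the largest integer with $3\cdot2^a-2\le n$. Cut the list into consecutive blocks $I_1,\dots,I_J$ of sizes

$$(b_1,\dots,b_J)=(1,2,\dots,2^{a-1},\ n-2^{a+1}+2,\ 2^{a-1},\dots,2,1).$$

If $a=0$ there is a single block. All blocks are balanced, and neighbouring sizes differ by a factor of at most 8. The middle block $I_*$ has at least $n/3$ subjects.

Write $U_j,V_j,L_j$ for the quantities of block $j$. Put $r_j=b_{j+1}/2$ for $j<J$, and $r_J=0$.

### Brownian interpolation

For each step $k$ of each block, draw a path $\beta_k$ independently given the data. Its law is that of standard Brownian motion stopped at its exit time $\tau_k$ from $(-p_k,1-p_k)$, conditioned to exit at $\xi_k$. If $p_k\in\{0,1\}$, put $\beta_k\equiv0$ and $\tau_k=0$.

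Brownian motion exits this interval at $1-p_k$ with probability $p_k$. By Lemma 4, under $H^*$ the path $\beta_k$ is therefore an *unconditioned* stopped Brownian motion, given the censoring times, all earlier blocks and steps, and $t_k$. In particular,

$$E[\tau_k\mid\text{past}]=v_k,\qquad E[\tau_k^2\mid\text{past}]\le C.\tag{3}$$

The second bound follows by comparison with the exit time from $(-1,1)$.

### Spending the variance

We carry forward a symmetric matrix $D_j$, the unspent variance, starting from $D_0=0$. Suppose $\|D_{j-1}\|\le b_j/2$. Put $\hat\Gamma_1=I_m$ and $\hat\Gamma_j=V_{j-1}/b_{j-1}$ for $j>1$. Define

$$K_j=b_jI_m+D_{j-1},\qquad A_j=(K_j/b_j)^{1/2}\hat\Gamma_j^{-1/2}.$$

Go through the steps of block $j$ in order. Put $x_k=A_jw_k$ and

$$\sigma_k=\sup\Big\{u\ge0:\ \sum_{l<k}(\tau_l\wedge\sigma_l)x_lx_l^\top+ux_kx_k^\top\preceq K_j+r_jI_m\Big\}.$$

The value of $\sigma_k$ is known before $\beta_k$ starts. At the end of the block set

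$$B_j=\sum_k(\tau_k\wedge\sigma_k)x_kx_k^\top,\qquad P_j=(K_j-B_j-r_jI_m)_+,\qquad D_j=K_j-B_j-P_j,$$

where $(\cdot)_+$ is the spectral positive part.

The eigenvalues of $K_j-B_j$ are at least $-r_j$, and $D_j$ truncates them above at $r_j$. Hence $\|D_j\|\le r_j$. The recursion is thus well defined, and $D_J=0$.

Let $\zeta_j$ be the value at time 1 of a fresh $m$-dimensional Brownian motion. Define

$$X_j=\sum_kx_k\beta_k(\tau_k\wedge\sigma_k)+P_j^{1/2}\zeta_j,\qquad Z_n=n^{-1/2}\sum_{j=1}^JX_j .$$

### Proof of Theorem 1(a)

Run all the paths in the order in which they are used. Give each a unit interval of an artificial clock, mapping $[0,\infty]$ onto that interval for the paths $\beta_k$.

The filtration starts with the censoring times. It reveals $t_k$ at the start of step $k$, the path during the step, and the failing subject at its end.

The running value $Z(t)$ of the sum defining $Z_n$ is then a continuous local martingale starting at 0. Its terminal quadratic variation is

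$$\frac1n\sum_j(B_j+P_j)=\frac1n\sum_j(b_jI_m+D_{j-1}-D_j)=I_m .$$

By Itô's formula, $\exp\{i\theta^\top Z(t)+\frac12\theta^\top\langle Z\rangle_t\theta\}$ is a local martingale for each $\theta\in\mathbb R^m$. It is bounded, hence a martingale. Reading off conditional characteristic functions gives

$$Z_n\mid\mathcal F_t\ \sim\ N\big(Z(t),\,I_m-\langle Z\rangle_t\big).\tag{4}$$

Taking $t=0$ proves (a). ∎

## 5. Accuracy of the pivot

### Proof of Theorem 1(b)

We may assume $n\ge4$, so that $b_1=b_J=1$. Write $e_j=e(b_j)$. The main step is to prove

$$E|X_j-\Gamma^{-1/2}L_j|^2\le Ce_j.\tag{5}$$

Let $Q_j=\sum_k\tau_kw_kw_k^\top$, summed over block $j$. By (3), $Q_j-V_j$ is a sum of $b_j$ martingale differences with bounded second moments. With Lemma 5, this gives

$$E\|Q_j-b_j\Gamma\|^2\le Cb_je_j,\qquad E\|\hat\Gamma_j-\Gamma\|^2\le Ce_j/b_j.\tag{6}$$

The event $\mathcal G_j=\{\|\hat\Gamma_j-\Gamma\|\le\gamma/2\}$ is determined by earlier blocks, and $P(\mathcal G_j^c)\le Ce_j/b_j$.

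Given the earlier blocks, both $X_j$ and $L_j$ have second moment at most $Cb_j$. For $X_j$ this holds because $B_j+P_j=K_j-D_j$. So $\mathcal G_j^c$ contributes at most $Ce_j$ to (5).

On $\mathcal G_j$ we have $\|A_j\|\le C$ and

$$\Delta_j:=A_jQ_jA_j^\top-K_j=A_j(Q_j-b_j\hat\Gamma_j)A_j^\top .$$

By (6), $E[\|\Delta_j\|^2;\mathcal G_j]\le Cb_je_j$.

If $\|\Delta_j\|\le r_j$, then no path in the block is cut short, $P_j=0$, and $D_j=-\Delta_j$. Otherwise $\|D_j\|\le r_j<\|\Delta_j\|$. Therefore

$$E\|D_j\|^2\le E[\|\Delta_j\|^2;\mathcal G_j]+r_j^2P(\mathcal G_j^c)\le Cb_je_j .$$

The square root and its inverse are Lipschitz on symmetric matrices with spectrum in a compact subinterval of $(0,\infty)$. Hence

$$E[\|A_j-\Gamma^{-1/2}\|^2;\mathcal G_j]\le Cb_j^{-2}E\|D_{j-1}\|^2+CE\|\hat\Gamma_j-\Gamma\|^2\le Ce_j/b_j.\tag{7}$$

Now decompose

$$X_j-\Gamma^{-1/2}L_j=(X_j-A_jU_j)+A_j(U_j-L_j)+(A_j-\Gamma^{-1/2})L_j .$$

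The data of block $j$ are independent of $(A_j,\mathcal G_j)$. By Lemma 5 and (7), the last two terms have second moment at most $Ce_j$ on $\mathcal G_j$.

The first term consists of the discarded parts of the paths and the Gaussian supplement. By the isometry, its second moment on $\mathcal G_j$ is

$$E\big[\operatorname{tr}(A_jQ_jA_j^\top-B_j+P_j);\,\mathcal G_j\big]\le CE\big[(b_j+\|\Delta_j\|)\mathbf 1\{\|\Delta_j\|>r_j\};\,\mathcal G_j\big].$$

For $j<J$ we have $r_j\ge b_j/16$, so this is at most $Cb_j^{-1}E[\|\Delta_j\|^2;\mathcal G_j]\le Ce_j$. For $j=J$ it is at most $C$, since $b_J=1$. This proves (5).

The differences in (5) are martingale differences in $j$, and $\sum_jL_j=L$. Thus

$$E|Z_n-(n\Gamma)^{-1/2}L|^2\le\frac Cn\sum_je_j\le\begin{cases}Cn^{-1}\log^2n&\text{if $w$ is Lipschitz},\\ Cn^{-1/4}&\text{in general}.\end{cases}\tag{8}$$

Apply Lemma 5 to the full sample. Outside an event of probability at most $Ce(n)/n$, we have $\|V/n-\Gamma\|\le\gamma/2$, and then

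$$|W_n-(n\Gamma)^{-1/2}L|\le Cn^{-1/2}\big(|U-L|+\|V/n-\Gamma\|\,|L|\big).$$

By Cauchy–Schwarz the right side has expectation at most $C\sqrt{e(n)/n}$. Together with (8), this proves (b). ∎

### Proof of Theorem 1(c)

Put

$$\sigma^2=n\rho(1-\rho),\quad X=\frac U\sigma,\quad \nu=\frac V{\sigma^2}-1,\quad b=\frac{1-2\rho}\sigma,\quad \eta=\frac1{\sigma^2}\sum_k(p_k-\rho)^2 .$$

Every subject fails, so $U=-\sum_k(p_k-\rho)$. Expanding $p_k(1-p_k)$ about $\rho$ gives the identity $\nu=-bX-\eta$.

We have $|\nu|\le C$. By (2) and Lemma 5, $E\eta+E\nu^2\le Cn^{-1}\log n$. Also $X-L/\sigma\to0$ in $L^2$ and $EL^2=\sigma^2$. So $X$ is asymptotically standard normal and $X^2$ is uniformly integrable. In particular,

$$EXe^{iX}\to ie^{-1/2},\qquad EX^2e^{iX}\to0.\tag{9}$$

The Bernoulli cumulant expansion gives, uniformly in $k$,

$$c_k:=E[e^{i\xi_k/\sigma}\mid\text{past}]=\exp\Big\{-\frac{v_k}{2\sigma^2}-\frac{iv_k(1-2p_k)}{6\sigma^3}+O(n^{-2})\Big\}.$$

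Successive conditioning gives $E[e^{iX}/\prod_kc_k]=1$. By the bound on $E\eta$, we have $\sigma^{-3}\sum_kv_k(1-2p_k)=b+o(n^{-1/2})$ in $L^1$. Hence

$$e^{-1/2}=E\big[e^{iX}(1-bX/2+ib/6)\big]+o(n^{-1/2}).$$

By (9), $Ee^{iX}=e^{-1/2}(1+ib/3)+o(n^{-1/2})$.

By the Azuma and Chebyshev inequalities, the event $\{|X|\le\log n,\ |\nu|\le1/2\}$ fails with probability $O(n^{-1}\log n)$. On this event $W_n=X(1+\nu)^{-1/2}$, so

$$e^{iW_n}=e^{iX}\big(1+ibX^2/2+iX\eta/2\big)+O(\nu^2\log^2n).$$

Using (9) again, $Ee^{iW_n}=Ee^{iX}+o(n^{-1/2})$. Thus

$$E\sin W_n=e^{-1/2}b/3+o(n^{-1/2}).$$

But $E\sin Z_n'=0$ and $|\sin x-\sin x'|\le2\min(1,|x-x'|)$. Since $\sqrt n|b|$ has a positive limit, (c) follows. ∎

## 6. An omnibus test of vanishing level

Put $\varepsilon=1/(3+\log n)$ and $\mathcal D=\{2^{-j}:0\le j\le\lceil2\log_2n\rceil\}$. Let $I$ be either $I_*$ or the full sample.

For $h\in\mathcal D$, divide time into the bins $((l-1)h,lh]$, $l\ge1$. Let $a_k=a_k(h)$ be the sum of those earlier $\xi$'s in $I$ whose event times lie in the same bin as $t_k$. For dummy steps put $a_k=0$. Define

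$$\mathcal E_I=\frac1{|\mathcal D|^2}\sum_{h,\theta\in\mathcal D}\ \prod_k\frac{e^{\theta a_k\xi_k}}{p_ke^{\theta a_k(1-p_k)}+(1-p_k)e^{-\theta a_kp_k}},\qquad \chi_I=\mathbf 1\{\alpha\varepsilon\,\mathcal E_I\ge1\}.$$

By Lemma 4, under $H^*$ the partial products define a positive martingale starting at 1. Thus $E\chi_I\le\alpha\varepsilon$.

Write $H=\sum_ka_k\xi_k$ and $\Omega=\sum_ka_k^2$. By Hoeffding's lemma each denominator is at most $e^{\theta^2a_k^2/8}$. So $\chi_I=1$ whenever, for some $h,\theta\in\mathcal D$,

$$\theta H-\theta^2\Omega/8\ \ge\ \log\frac{|\mathcal D|^2}{\alpha\varepsilon}.\tag{10}$$

The right side is $O(\log\log n)$.

**Lemma 6.** The test $\chi_I$ has the consistency property in Theorem 2(c) and the power property in Theorem 2(d).

*Proof.* Put $u(t)=\sum_{t_k\le t}\xi_k$ and $\hat\kappa=Y_1Y_2/Y$. In any sampling model,

$$u(t)=\int_0^t\hat\kappa\,d(\Lambda_1-\Lambda_2)+\mathsf M(t),\qquad \mathsf M(t)=\sum_{i\in I}\int_0^t(z_i-p)\,dM_i.\tag{11}$$

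Here each $M_i$ is compensated with its own group's hazard. The martingale $\mathsf M$ has jumps $\xi_k$, and $E\mathsf M(t)^2\le n$. If $u_l$ is the increment of $u$ over bin $l$, then

$$2H=\sum_lu_l^2-\sum_k\xi_k^2.\tag{12}$$

*Consistency.* By continuity of $F_1,F_2$, we can choose $t^*$ with $F_1(t^*)\ne F_2(t^*)$ and $(1-F_g(t^*))\bar G_g(t^*)>0$ for both groups. Pass to a subsequence along which $\rho$ converges.

By (11) and the law of large numbers, for $t\le t^*$,

$$u(t)/|I|\to\bar u(t)=\int_0^t\kappa_0\,d(\Lambda_1-\Lambda_2)$$

in probability, where $\kappa_0$ is bounded away from zero on $[0,t^*]$. The continuous function $\bar u$ is not identically zero there, since otherwise $\Lambda_1(t^*)=\Lambda_2(t^*)$. It therefore has a non-zero increment over some dyadic bin.

For that bin width, (12) gives $H\ge cn^2$ with probability tending to one, while always $\Omega\le n^3$. Choose $\theta\in\mathcal D\cap[c/n,2c/n]$. The left side of (10) is then at least $c^2n/2$, which proves consistency.

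*Separation rate.* Put $f=\lambda_1-\lambda_2$ and $d=\|f\|_2\in[M\delta_n(s),R]$. Choose $h\in\mathcal D$ between $\delta_n(s)^{1/s}$ and twice that number. The constants below do not depend on $M$ and are uniform over the class.

Let $\kappa=EY_1\,EY_2/EY$. On $[0,1]$ we have $cn\le\kappa\le n$. Also $E(\hat\kappa-\kappa)^2\le Cn$, because $xy/(x+y)$ is 1-Lipschitz in each argument. Write $u_l=\mu_l+\varrho_l+\mathsf M_l$, where

$$\mu_l=\int_{\text{bin }l}\kappa f,\qquad \varrho_l=\int_{\text{bin }l}(\hat\kappa-\kappa)f,$$

and $\mathsf M_l$ is the increment of $\mathsf M$.

We first bound the signal from below. Fix a power of two $q_0\ge\lceil s\rceil$, and group the bins of $[0,1]$ into cells of $q_0$ consecutive bins. A polynomial $P$ of degree less than $\lceil s\rceil$ has constant sign on at least one bin of each cell. By $\kappa\ge cn$ and equivalence of norms on polynomials,

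$$\sum_{l\in\text{cell}}\Big(\int_{\text{bin }l}\kappa P\Big)^2\ge cn^2h\int_{\text{cell}}P^2 .$$

On each cell, $f$ differs from a Taylor polynomial by at most $Ch^s$. The map $f\mapsto(\mu_l)$ has norm at most $n\sqrt h$ from $L^2$ to $\ell^2$. Therefore $(\sum_l\mu_l^2)^{1/2}\ge n\sqrt h\,(cd-Ch^s)$. For large $M$ this yields

$$cS\le\sum_l\mu_l^2\le S,\qquad S:=n^2hd^2.\tag{13}$$

Next we bound the noise. We have $d\langle\mathsf M\rangle\le Rn\,dt$. Cauchy–Schwarz and the isometry give

$$E\sum_l\varrho_l^2\le Cnhd^2,\qquad E\Big|\sum_l\mu_l\mathsf M_l\Big|\le Cn^{3/2}hd,\qquad E\Big|\sum_l\varrho_l\mathsf M_l\Big|\le Cn\sqrt h\,d .$$

Let $t_\circ$ be the left endpoint of the bin containing $t$. Integration by parts gives

$$\sum_l\mathsf M_l^2-\sum_k\xi_k^2=2\int_0^1\{\mathsf M(t-)-\mathsf M(t_\circ)\}\,d\mathsf M(t),$$

which has second moment at most $Cn^2h$.

Insert these bounds in (12), using $(\mu+\varrho)^2\ge\mu^2/2-\varrho^2$ and $d\le R$. We obtain $H\ge\frac14\sum_l\mu_l^2-\mathrm{Rem}$, where

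$$\frac{E|\mathrm{Rem}|}S\le\frac C{n\sqrt h\,d^2}+\frac C{\sqrt n\,d}\to0 .$$

The convergence holds because $n^2hd^4\ge M^4\log\log n$ and $nd^2$ is at least a positive power of $n$. By (13), $H\ge c_1S$ with probability tending to one, uniformly, for some $c_1>0$.

By (11),

$$E\{u(t-)-u(t_\circ)\}^2\le2n^2h\int_{t_\circ}^{t_\circ+h}f^2+2Rnh .$$

Events have intensity at most $Rn$, so $E\Omega\le C(n^2h+n^3h^2d^2)$. By Markov's inequality, with probability at least $1-\eta$,

$$\Omega\le\bar\Omega:=C_\eta\,n^2h(1+nhd^2).$$

Enlarge $C_\eta$ so that $c_1S/\bar\Omega\le1$. This ratio exceeds $n^{-2}$ for large $n$. So some $\theta\in\mathcal D$ lies between $c_1S/\bar\Omega$ and twice that number. On the two events just described,

$$\theta H-\frac{\theta^2\Omega}8\ge\frac{c_1^2S^2}{2\bar\Omega}\ge c_\eta\min(n^2hd^4,\,nd^2).$$

For $M$ sufficiently large and all large $n$, this implies (10). ∎

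## 7. The tests and the proof of Theorem 2

### Definitions

Let $\zeta\sim N(0,I_m)$, and put

$$\Psi(z,B)=P\big(|z+B^{1/2}\zeta|^2>q(\alpha(1-\varepsilon))\big),\qquad \Pi(t)=\Psi\big(Z(t),I_m-\langle Z\rangle_t\big).$$

Here $t$ is the artificial clock of Section 4. The bracket $\langle Z\rangle_t$ is the running value of $n^{-1}\sum_j(B_j+P_j)$, so $\Pi$ is defined for any data.

We put the martingale that defines $\mathcal E_{I_*}$ on the same clock. Since $\xi_k$ takes at most two values, its $k$th increment has the form $g_k\xi_k$, with $g_k$ known at the start of the step. Replace this increment by the path $g_k\beta_k(\cdot)$, and keep the process constant outside the middle block.

The resulting process $\mathcal E(t)$ is continuous. It is positive, because during each step it lies between its two possible end values. Under $H^*$ it is a martingale running from $1$ to $\mathcal E_{I_*}$.

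Let $\Xi(t)=\Pi(t)+\alpha\varepsilon\,\mathcal E(t)$, with terminal value $\Xi_{\rm end}$. Define

$$\varphi_n=\begin{cases}1&\text{if }\sup_t\Xi(t)\ge1,\\ \Xi_{\rm end}&\text{otherwise},\end{cases}$$

$$\psi_n=\max\Big(\chi_{\{1,\dots,n\}},\ \mathbf 1\big\{P\big(|Z_n|^2>q(\alpha(1-\varepsilon)^2)\mid\text{data}\big)\ge1-\varepsilon\big\}\Big).$$

The conditional probability averages over all auxiliary randomness, so $\psi_n$ is a function of the data alone. For any data,

$$\varphi_n\ge\max(\varphi_n^0,\chi_{I_*}),\qquad\text{where }\varphi_n^0=\mathbf 1\{|Z_n|^2>q(\alpha(1-\varepsilon))\}.\tag{14}$$

### Proof of (a)

By (4), $\Pi(t)=E[\varphi_n^0\mid\mathcal F_t]$.

The function $\Psi$ is continuous except where $B=0$ and $|z|^2=q(\alpha(1-\varepsilon))$. If $\langle Z\rangle_t=I_m$, then $Z(t)=Z_n$. Since $|Z_n|^2$ has no atoms, these exceptional points are almost surely not visited.

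Thus $\Xi$ is a continuous non-negative martingale starting at $\alpha(1-\varepsilon)+\alpha\varepsilon=\alpha$. The test $\varphi_n$ is its terminal value when stopped on reaching 1. Optional stopping gives $E\varphi_n=\alpha$.

By Markov's inequality and Theorem 1(a),

$$E\psi_n\le\alpha\varepsilon+\frac{\alpha(1-\varepsilon)^2}{1-\varepsilon}=\alpha .$$

### Proof of (b)

Work first under the null. By (14), $E|\varphi_n-\varphi_n^0|=E\varphi_n-E\varphi_n^0=\alpha\varepsilon\to0$. By Theorem 1, $Z_n-W_n\to0$ in probability, and $|Z_n|^2$ has a fixed continuous law. Hence $E|\varphi_n^0-\phi_n^{\rm DF}|\to0$.

For $\psi_n$, two applications of Markov's inequality give

$$P\big\{P(|Z_n-W_n|>\varepsilon\mid\text{data})>\varepsilon\big\}\le Cn^{-1/8}\varepsilon^{-2}\to0 .$$

Put $x_n=q(\alpha(1-\varepsilon)^2)^{1/2}$. Outside the displayed event, the second entry in the definition of $\psi_n$ equals 1 if $|W_n|>x_n+\varepsilon$, and equals 0 if $|W_n|<x_n-\varepsilon$.

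Now $x_n^2\to q(\alpha)$, the vector $W_n$ is asymptotically standard normal, and $E\chi_{\{1,\dots,n\}}\to0$. Hence $E|\psi_n-\phi_n^{\rm DF}|\to0$.

Contiguity is preserved by adjoining independent auxiliary randomness. Both conclusions therefore extend to contiguous alternatives.

### Proof of (c) and (d)

The power statements follow from Lemma 6, from (14), and from the definition of $\psi_n$.

For the converse in (c), suppose $F_1=F_2$ on $\{\bar G_1\bar G_2>0\}$. The intervals $\{\bar G_g>0\}$ are nested; say the smaller one belongs to group 1. The law of the group-1 data depends on $F_1$ only through its restriction to that interval. Replacing $F_1$ by $F_2$ gives a null model with the same law of the data.

### Proof of (e)

Take $C_i\equiv1$. Under the null, let all lifetimes be uniform on $[0,2]$. We allow the test to see the uncensored lifetimes, which can only help it.

By Daubechies [20], there is a compactly supported function $\omega$ of class $C^{\lceil s_2\rceil+1}$, with integral zero, such that the functions $\omega_{jk}(t)=2^{j/2}\omega(2^jt-k)$ are orthonormal.

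Put $\ell=\log\log n$. Let $\mathcal J$ be the set of integers $j$ such that $2^j=(n/\sqrt\ell)^{2/(4s+1)}$ for some $s=s(j)\in[s_1,s_2]$. Then $|\mathcal J|\ge c\log n$ for large $n$.

For $j\in\mathcal J$, signs $\epsilon_k=\pm1$, and a constant $c_0\in(0,1]$, put

$$g=a_j\sum_k\epsilon_k\omega_{jk},\qquad a_j=c_02^{-j(s+1/2)},\qquad G(t)=\int_0^tg .$$

The sum runs over the translates supported in $[0,1]$. For large $n$, their number is between $2^{j-1}$ and $2^j$.

Give group 1 the density $(1+g)/2$ on $[0,2]$, and leave group 2 unchanged. Then, on $[0,1]$,

$$\lambda_1(t)-\lambda_2(t)=\frac{g(t)+G(t)/(2-t)}{2-t-G(t)} .$$

Bounded overlap of the supports gives, uniformly in $j$ and the signs,

$$\|g\|_{C^s}+\|G\|_{C^s}\le Cc_0,\qquad \|g\|_\infty\le Cc_02^{-js},\qquad \|G\|_\infty\le Cc_02^{-j(s+1)} .$$

Also $\|g\|_2\ge c_02^{-js}/\sqrt2=c_0\delta_n(s)/\sqrt2$. For a small fixed $c_0$ and large $n$, all these alternatives therefore lie in $\mathcal A(s,R,c\delta_n(s))$, with one constant $c>0$.

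Let $\mathcal L_j$ be the likelihood ratio averaged over uniform signs. The likelihood ratios of two perturbations $g,g'$ have null inner product $(1+\frac12\int gg')^{n_1}$. By orthogonality, $E_0\mathcal L_j\mathcal L_{j'}=1$ for $j\ne j'$. Moreover,

$$E_0\mathcal L_j^2\le\cosh(na_j^2/2)^{2^j}\le\exp(2^jn^2a_j^4/8)=\exp(c_0^4\ell/8)\le(\log n)^{1/8}.$$

So $|\mathcal J|^{-1}\sum_j\mathcal L_j\to1$ in $L^2$ under the null. The average power of any test over these alternatives thus exceeds its null rejection probability by at most $o(1)$. This proves (e) and completes the proof of Theorem 2. ∎

## 8. Proof of Proposition 3

Take i.i.d. lifetimes with continuous law $F$, and fix $t_0$ with $0<F(t_0)<1$. Form two data sets from the same lifetimes: one uncensored, and one with $C_i\equiv t_0$. The two versions of $\mathcal M_n$ agree before $t_0$.

The censored data are almost surely determined by the observations strictly before $t_0$. So, for the censored version and any $t\ge t_0$,

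$$\mathcal M_n(t)=\lim_{u\uparrow t_0}E[\mathcal M_n(t)\mid\mathcal F_u]\le\sup_{u<t_0}\mathcal M_n(u)\quad\text{a.s.},$$

where $\mathcal F_u$ is now the observed filtration. By right-continuity the inequality holds for all such $t$ simultaneously.

A rejection on either data set therefore forces the uncensored version to have supremum at least $1/\alpha$. By Ville's inequality, this has probability at most $\alpha$.

By Lemma 5, the two studentized logrank statistics are jointly asymptotically normal, with unit variances and correlation $\sqrt{F(t_0)}<1$. The probability that at least one of the two logrank tests rejects thus has a limit greater than $\alpha$. Property (b) cannot hold for both censoring laws. ∎

## 9. Scope

The level statements hold for every sample size, but the power comparisons are asymptotic. I do not claim greater small-sample power than the permutation test. The rate in Theorem 1(b) concerns the pivot $Z_n$; the tests of Theorem 2 additionally use a fraction of order $1/\log n$ of their level. Whether the logarithm in Theorem 1(b) can be removed is left open.

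## References

1. M. Ditzhaus, S. Friedrich. More powerful logrank permutation tests for two-sample survival data. *J. Stat. Comput. Simul.* 90 (2020), 2209–2227. Numbering follows arXiv:1807.05504.
2. G. Neuhaus. Conditional rank tests for the two-sample problem under random censorship. *Ann. Statist.* 21 (1993), 1760–1779.
3. M. Brendel, A. Janssen, C.-D. Mayer, M. Pauly. Weighted logrank permutation tests for randomly right censored life science data. *Scand. J. Stat.* 41 (2014), 742–761.
4. T. Fernández, N. Rivera. A reproducing kernel Hilbert space log-rank test for the two-sample problem. arXiv:1904.05187.
5. M. Gorfine, M. Schlesinger, L. Hsu. K-sample omnibus non-proportional hazards tests based on right-censored data. arXiv:1901.05739.
6. G. Wyłupek. A permutation test for the two-sample right-censored model. *Ann. Inst. Statist. Math.* 73 (2021), 1037–1061.
7. R. Jennrich. Some exact tests for comparing survival curves in the presence of unequal right censoring. *Biometrika* 71 (1984).
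8. G. Heinze, M. Gnant, M. Schemper. Exact log-rank tests for unequal follow-up. *Biometrics* 59 (2003).
9. X. Li, D. Small. Randomization-based test for censored outcomes: a new look at the logrank test. arXiv:2107.02849.
10. J. ter Schure, M. Pérez-Ortiz, A. Ly, P. Grünwald. The anytime-valid logrank test. arXiv:2011.06931.
11. *Test martingales for right-censored data.* arXiv:2612.12826 (2026).
12. V. Spokoiny. Adaptive hypothesis testing using wavelets. *Ann. Statist.* 24 (1996).
13. Yu. Ingster. Adaptive chi-square tests. *J. Math. Sci.* 99 (2000).
14. L. Fisher. Self-designing clinical trials. *Stat. Med.* 17 (1998).
15. H.-H. Müller, H. Schäfer. A general statistical principle for changing a design any time during the course of a trial. *Stat. Med.* 23 (2004).
16. N. Koning, S. van Meer. Anytime validity is free: inducing sequential tests. arXiv:2501.03982.
17. J. Fan, Y. Liao, J. Yao. Power enhancement in high-dimensional cross-sectional tests. *Econometrica* 83 (2015).
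18. N. Meinshausen, L. Meier, P. Bühlmann. P-values for high-dimensional regression. *J. Amer. Statist. Assoc.* 104 (2009).
19. R. Gill. *Censoring and Stochastic Integrals.* Mathematical Centre Tracts 124, 1980.
20. I. Daubechies. Orthonormal bases of compactly supported wavelets. *Comm. Pure Appl. Math.* 41 (1988).
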